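\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\A}{\mathsf{A}}

\begin{document}

\title[Hopf bifurcation in four-reaction bimolecular networks]{Andronov--Hopf bifurcation in four-reaction bimolecular mass action networks with any number of species}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bimolecular mass action network needs at least four reactions in order to admit Hopf bifurcation. Banaji and Boros found, by computer, all such networks with four reactions and three species. We remove the restriction on the number of species. We give a necessary and sufficient condition for a four-reaction bimolecular network to admit Hopf bifurcation, and prove that it does so if and only if one of its subnetworks on at most five species does. The number five is optimal. In particular, there are networks on four and on five species with nondegenerate Hopf bifurcations which are not inherited from any three-species network. Finally, Hopf bifurcation occurs in some four-reaction bimolecular network on $n$ species precisely when $3\leq n\leq 7$, and for $n=7$ the network is essentially unique.
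\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hopf bifurcation in small networks}

Small chemical reaction networks (CRNs) which oscillate are useful building blocks, because their oscillation survives in many larger networks. In the bimolecular mass action case, isolated periodic orbits require rank at least three \cite{BH}, and Hopf bifurcation requires at least four reactions.

Wilhelm \cite{Wilhelm} gave an example with three species and four reactions. Banaji and Boros \cite{BB} then classified all bimolecular networks of this size. Up to dynamical equivalence, $87$ of them admit Hopf bifurcation. In $86$ the bifurcation can be nondegenerate, while in the last it is vertical \cite{BBHvertical}. There are related classifications for three-reaction quadratic networks \cite{BBHthree}, for planar quadratic networks \cite{BBHplanar}, and for zero-one networks with four species and five reactions \cite{WX}.

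Less is known about four-reaction bimolecular networks with more than three species. These have conservation laws, and their equilibria can undergo fold bifurcations. Adding a species without changing the rank preserves Hopf bifurcation \cite{BBHinherit}, and $264$ four-species networks were obtained in this way in \cite[Section 8]{BB}. Inheritance cannot tell us whether there are others, a question which we recall being raised in \cite{BBHthree}. Here we treat all four-reaction bimolecular networks together.

\subsection{Outline of the results}

We begin with an informal summary. A four-reaction network of rank three on $n$ species determines a constant $n\times n$ matrix $P$, such that its Jacobian matrices at positive equilibria are the products of $-P$ with positive diagonal matrices. A subnetwork will always be obtained by deleting species. For bimolecular networks we prove the following.

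\begin{enumerate}[leftmargin=*]
\item For every $n$, Hopf bifurcation is characterised by three conditions involving the principal minors of $P$ of order at most three (Theorem~\ref{thmmain}). The conditions can be checked by arithmetic alone if $n\leq 4$, and for every $n$ if all positive equilibria are nondegenerate (Theorem~\ref{thmexplicit}). The case $n=3$ describes the $87$ networks of \cite{BB} in closed form.
\item A network admits Hopf bifurcation if and only if some subnetwork on at most five species does (Theorem~\ref{thmfive}). Thus every minimal network has three, four or five species. All three numbers occur, with nondegenerate bifurcations (Section~\ref{secexamples}), so the $264$ inherited networks are not the only ones on four species.
\item Networks admitting Hopf bifurcation exist precisely for $3\leq n\leq 7$. There is exactly one with seven species, none of constant concentration (Theorem~\ref{thmseven}).
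\end{enumerate}

The proofs involve no computer calculation, apart from one appeal to \cite{BB} in Theorem~\ref{thmseven}. Our general results concern the transversal crossing of a pair of eigenvalues. We determine the sign of the first Lyapunov coefficient only in Sections~\ref{secexamples} and~\ref{seclargest}.

Several ingredients are known. The parameterisation of Jacobian matrices goes back to Clarke \cite{Clarke}. Inequality \eqref{eqcain} comes from Cain's description of $3\times3$ $D$-stable matrices \cite{Cain}; see \cite{BMR} for $D$-stability on subspaces of dimension at most two. The two sources of instability which we meet correspond to Vassena's two sufficient conditions for oscillation \cite{Vassena}. The main additional tools are a linear programming argument special to rank three (Lemma~\ref{lemLP}) and the combinatorics of bimolecular complexes.

\section{Preliminaries}

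We write $\R^n_+$ and $\R^n_{\geq0}$ for the positive and nonnegative orthants, $\one$ for a vector of ones, $e_j$ for the standard basis vectors, $\circ$ for the entrywise product, and $\Delta_z$ for the diagonal matrix with diagonal $z$. For $I\subseteq\{1,\ldots,n\}$, the {\bf face} $F_I$ consists of the points of $\R^n_{\geq0}$ with support exactly $I$.

\subsection{Linear algebra}

We use Carath\'eodory's theorem in this form: if a system of $k$ linear equations has a nonnegative solution, then it has one with at most $k$ nonzero entries.

A symmetric matrix $G$ is {\bf copositive} if $y^{\mathrm t}Gy\geq0$ for all $y\geq0$. By \cite{CHL}, $G$ fails to be copositive if and only if it has a nonsingular principal submatrix whose inverse is entrywise nonpositive.

\subsection{Chemical reaction networks}

Our terminology follows \cite{BB}. An {\bf $(n,m,r)$ network} has $n$ species, $m$ irreversible reactions, and a stoichiometric matrix $\Gamma$ of rank $r$. Let $a_{ij}$ and $b_{ij}$ be the coefficients of species $i$ in the reactant and product complexes of reaction $j$, so that $\Gamma_{ij}=b_{ij}-a_{ij}$. Every species is assumed to occur in some complex. The network is {\bf bimolecular} if $\sum_i a_{ij}\leq2$ and $\sum_i b_{ij}\leq2$ for every $j$. Its mass action equation is
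\[
\dot x=\Gamma v(x,\kappa),\qquad v_j(x,\kappa)=\kappa_j\prod_i x_i^{a_{ij}},\qquad \kappa\in\R^m_+ .
\]
The network is {\bf dynamically nontrivial} if $\ker\Gamma$ contains a positive vector $u$. This is necessary for the existence of positive equilibria.

\subsection{Jacobian matrices and Hopf bifurcation}

Given a positive $u\in\ker\Gamma$, associate with species $i$ the vectors $a_i=(a_{ij})_j$, $b_i=(b_{ij})_j$ and
\[
d_i:=u\circ(a_i-b_i),\qquad\text{so that}\quad d_i\cdot\one=0 .
\]
Reaction $j$ {\bf consumes} species $i$ if $d_{ij}>0$, and {\bf produces} it if $d_{ij}<0$. Define $P$ by $P_{ik}:=d_i\cdot a_k$, and write $m_I$ for its principal minor on a set $I$ of species. We abbreviate these minors as $m_i$, $m_{ik}$, $m_{ikl}$.

For any $x\in\R^n_+$ and $\mu>0$, there is a unique $\kappa$ with $v(x,\kappa)=\mu u$. Then $x$ is an equilibrium with Jacobian matrix $-P\Delta_z$, where $z_i=\mu/x_i$. In a bimolecular network,
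\begin{equation}\label{eqdiag}
m_i=d_i\cdot(a_i-\one)=\sum_{j:\,a_{ij}=0}u_jb_{ij}+\sum_{j:\,a_{ij}=2}u_j(2-b_{ij})\geq0 .
\end{equation}

We consider only the eigenvalues associated with $\operatorname{im}\Gamma$. A network {\bf admits Hopf bifurcation} if, along some smooth curve of rate constants and positive equilibria, a simple pair of nonreal eigenvalues crosses the imaginary axis with nonzero speed while no other eigenvalue lies on that axis. Conserved quantities count as parameters and may vary along the curve. If they can be held fixed, the bifurcation is {\bf unfolded by the rate constants}. It is {\bf nondegenerate} if the first Lyapunov coefficient is nonzero.

By \eqref{eqdiag} the trace of the Jacobian matrix is never positive, so no crossing is possible in rank two. Among four-reaction bimolecular networks, we therefore need only consider dynamically nontrivial $(n,4,3)$ networks.

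\section{Dynamically nontrivial $(n,4,3)$ networks}

From here on, $\cR$ is a dynamically nontrivial, bimolecular $(n,4,3)$ network. The vector $u$ is unique up to scaling, and we fix it.

\subsection{The characteristic polynomial}

On $\operatorname{im}\Gamma$, the matrix $-P\Delta_z$ has characteristic polynomial $\lambda^3+c_1\lambda^2+c_2\lambda+c_3$, where
\[
c_k(z)=\sum_{|I|=k}m_I\prod_{i\in I}z_i .\qquad\text{Set}\quad H:=c_1c_2-c_3 .
\]
The $4\times4$ matrix $\sum_i z_ia_id_i^{\mathrm t}$ has the same nonzero eigenvalues as $P\Delta_z$, and annihilates $\one$. It induces an operator $L(z)$ on $\R^4/\R\one$ which depends \emph{linearly} on $z$. The $c_k$ are the elementary symmetric functions of the eigenvalues $\lambda_1,\lambda_2,\lambda_3$ of $L(z)$, and
\[
H=(\lambda_1+\lambda_2)(\lambda_1+\lambda_3)(\lambda_2+\lambda_3).
\]
Hence $\cR$ admits Hopf bifurcation if and only if it has a {\bf Hopf point}, namely a point $z\in\R^n_+$ at which
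\[
H=0,\qquad c_2>0,\qquad c_3\neq0,\qquad \nabla H\neq0 .
\]
As $c_1\geq0$, we have $c_3>0$ at every Hopf point.

We call a pair or triple $I$ of species {\bf positive} or {\bf negative} according to the sign of $m_I$. Put $\tilde d_i=(d_{ij})_{j\leq3}$ and $\tilde a_i=(a_{ij}-a_{i4})_{j\leq3}$. Then $P_{ik}=\tilde d_i\cdot\tilde a_k$, and so
\begin{equation}\label{eqtriple}
m_{ikl}=\det(\tilde d_i,\tilde d_k,\tilde d_l)\,\det(\tilde a_i,\tilde a_k,\tilde a_l).
\end{equation}
More generally, $m_I=0$ if the $d_i$, $i\in I$, are linearly dependent, or if the $a_i$, $i\in I$, are linearly dependent modulo $\one$.

Without a positive triple there is no Hopf point. \emph{We assume throughout that $\cR$ has a positive triple.} By \eqref{eqtriple}, its four reactant complexes are then affinely independent, and in particular distinct.

The {\bf subnetwork} $\cR_I$ is obtained by deleting the species outside $I$ from all complexes. If $I$ contains a positive triple, then $\cR_I$ satisfies our standing assumptions with the same $u$. Its polynomials $c_k$ and $H$ are obtained by setting $z_i=0$ for $i\notin I$.

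\subsection{Three kinds of species}

A species is {\bf trivial} if $d_i=0$. Every minor involving such a species vanishes.

A nontrivial species $\X$ is a {\bf Lotka species} if $m_\X=0$. By \eqref{eqdiag}, it is changed only by reactions in whose reactant complex it has coefficient $1$, and $2\X$ is not a reactant complex. Any reaction producing it has product complex $2\X$.

A nontrivial species $l$ is {\bf simple} if it occurs in only one reactant complex, say the $j$th. Then
\begin{equation}\label{eqsimple}
a_l=a_{lj}e_j,\qquad d_l=d_{lj}(e_j-\pi),\qquad m_l=a_{lj}d_{lj}>0,
\end{equation}
where $\pi$ is a probability vector with $\pi_j=0$. It records which reactions produce $l$.

\begin{lemma}\label{lemspecies}
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item At most three species occur in more than one reactant complex.
\item If $k$ and $l$ are simple, then $m_{kl}\geq0$. Equality holds only if they are consumed by the same reaction, or if each is produced only by the reaction consuming the other. In either case, every principal minor involving both vanishes.
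\item Let $l$ be as in \eqref{eqsimple}, and put $d_i':=d_i-d_{ij}(e_j-\pi)$. For $l\notin I$,
\[
m_{I\cup\{l\}}=m_l\,\det(d_i'\cdot a_k)_{i,k\in I}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Four such species would fill all eight places in the reactant complexes. Being distinct, these complexes would have the form $\X+\Y$, $\Y+\Z$, $\Z+\W$, $\W+\X$, which are affinely dependent.

(ii) If the same reaction consumes both species, then $a_k$ and $a_l$ are parallel. Otherwise, let $(j,\pi)$ and $(j',\pi')$ be their data in \eqref{eqsimple}. Then $m_{kl}=m_km_l(1-\pi_{j'}\pi'_j)$. This vanishes only if $\pi=e_{j'}$ and $\pi'=e_j$, and then $d_k$ and $d_l$ are parallel.

(iii) Use row $l$ of $P$ to clear the other entries of column $l$.
\end{proof}

We refer to the use of (iii) as {\bf eliminating} $l$. Note that $d'_{ij}=0$ and $d_i'\cdot\one=0$.

\section{Conditions for Hopf bifurcation}

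We work with the two sets
\[
\Sigma:=\{z\in\R^n_{\geq0}:c_2(z)>0\},\qquad \Omega:=\{z\in\R^n_{\geq0}:c_3(z)>0\}.
\]
Both are relatively open in $\R^n_{\geq0}$. Each of their connected components therefore meets $\R^n_+$ in a connected open set which is dense in that component.

\begin{lemma}\label{lemsign}
The following are equivalent: $\cR$ admits Hopf bifurcation; $H$ takes both signs on a component of $\Sigma$; $H$ takes both signs on a component of $\Omega$.
\end{lemma}

\begin{proof}
A Hopf point lies in $\Sigma\cap\Omega$, and $H$ changes sign there. Conversely, suppose that $H$ takes both signs on a component. Join two positive points with opposite signs by a path in the positive part of the component, made of segments parallel to the axes. After a small translation, $H\neq0$ at all corners. Then $H$ changes sign on one segment. Since $H$ has degree at most two in each variable, it has a simple zero there, at which $\nabla H\neq0$ and $c_1c_2=c_3$.

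In $\Omega$ this equation gives $c_2>0$. In $\Sigma$ it gives $c_3>0$, unless $c_1\equiv0$. But if $c_1\equiv0$, there are no simple species, and hence at most three nontrivial species by Lemma~\ref{lemspecies}(i). Then $H=-c_3$ is a monomial and does not change sign.
\end{proof}

\begin{lemma}\label{lemfaces}
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Each point of $\Sigma$ (resp., $\Omega$) can be joined within $\Sigma$ (resp., $\Omega$), without enlarging its support, to the face of a positive pair (resp., triple).
\item The faces of two intersecting positive pairs lie in the same component of $\Sigma$.
\item If $n=4$, then $\Omega$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $z\in F_I$, with $c_k(z)>0$ and $|I|>k$. Since $\sum_{i\in I}c_k|_{z_i=0}=(|I|-k)c_k$, some summand is positive. As $c_k$ is affine in the corresponding $z_i$, we may decrease $z_i$ to zero keeping $c_k>0$. Now repeat.

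(ii) For pairs $\{i,k\}$ and $\{i,l\}$, use the segment $z_k+z_l=1$ with $z_i$ fixed and large.

(iii) In the variables $x_i=1/z_i$, the function $c_3\,x_1x_2x_3x_4$ is linear. So $\Omega\cap\R^4_+$ is homeomorphic to a convex set.
\end{proof}

\subsection{Unstable equilibria}

The condition $H<0$ is nonlinear, but it becomes linear once an eigenvector is fixed.

\begin{lemma}\label{lemLP}
Let $z\in\Omega$ satisfy $H(z)<0$. Then a segment in $\Omega$ joins $z$ to a point $y$ such that either
\begin{enumerate}[label=(\alph*)]
\item $y$ lies on the face of a triple and $H(y)<0$; or
\item $L(y)$ has two negative real eigenvalues and $c_2(y)<0$.
\end{enumerate}
In both cases, $H<0$ at some point of $\Omega$ with at most five nonzero coordinates.
\end{lemma}

\begin{proof}
Since $\det(c_1I-L)=H<0$ at $z$, the operator $L(z)$ has a real eigenvalue $\rho>c_1(z)$. In a basis beginning with a corresponding eigenvector,
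\[
L(z)=\begin{pmatrix}\rho&*\\0&N\end{pmatrix},\qquad \tau:=\operatorname{tr}N=c_1(z)-\rho<0,
\]
where $N$ is $2\times2$. Fix this basis and the number $\tau$. Requiring $L(y)$ to have this block form, with $\operatorname{tr}N=\tau$, imposes three linear equations on $y$. They have a nonnegative solution $y^*$ with at most three nonzero coordinates. Along the segment from $z$ to $y^*$,
\[
\rho=c_1-\tau>0,\qquad c_3=\rho\det N,\qquad H=\tau(\rho c_1+\det N).
\]
If $\det N>0$ on the whole segment, then (a) holds with $y=y^*$. Otherwise take $y$ just before the first zero of $\det N$, so that $0<\det N<\tau^2/4$. Then $N$ has real eigenvalues $\lambda_1,\lambda_2<0$, and $c_2=\rho\tau+\det N\leq-\tau^2+\det N<0$. This is (b).

The last claim is clear in case (a). In case (b), choose a basis in which $L(y)$ is upper triangular with first diagonal entries $\lambda_1,\lambda_2$. Prescribing these two entries and the three zeros gives five linear equations. Take a nonnegative solution with at most five nonzero coordinates. Its third eigenvalue is $c_1-\lambda_1-\lambda_2>0$, so $c_3>0$, and $H=(\lambda_1+\lambda_2)(c_1-\lambda_1)(c_1-\lambda_2)<0$.
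\end{proof}

A {\bf Cain triple} is a positive triple $\{i,k,l\}$ which contains no negative pair and satisfies
\begin{equation}\label{eqcain}
\sqrt{m_im_{kl}}+\sqrt{m_km_{il}}+\sqrt{m_lm_{ik}}<\sqrt{m_{ikl}}.
\end{equation}

\begin{lemma}[cf.\ \cite{Cain}]\label{lemcain}
Let $S$ be a positive triple containing no negative pair. Then $H<0$ somewhere on $F_S$ if and only if $S$ is a Cain triple.
\end{lemma}

\begin{proof}
Put $\beta_i=m_{S\setminus\{i\}}$. On $F_S$,
\[
H\Big/\prod_{i\in S}z_i=\Big(\sum_{i\in S} m_iz_i\Big)\Big(\sum_{i\in S}\beta_i/z_i\Big)-m_S .
\]
By Cauchy--Schwarz, the product of the two sums is at least $(\sum\sqrt{m_i\beta_i})^2$. It approaches this value for $z_i^2=(\beta_i+\varepsilon)/(m_i+\varepsilon)$ as $\varepsilon\to0$.
\end{proof}

\subsection{Stable equilibria}

We call a positive pair $\{i,k\}$ {\bf damped} if
\[
m_i+m_k>0,\qquad\text{or}\qquad m_lm_{ik}>m_{ikl}\ \text{ for some } l\notin\{i,k\}.
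\]
An undamped positive pair consists of two Lotka species. Such a pair constrains the whole network.

\begin{lemma}\label{lemlotka}
Suppose that two Lotka species $\X,\Y$ form a positive pair. Then $\Sigma$ is connected. If, moreover, $\cR$ has no damped pair, then it has no negative triple.
\end{lemma}

\begin{proof}
We have $P_{\X\Y}P_{\Y\X}<0$. Only a reaction with reactant complex $\X+\Y$ contributes to these entries, so we may take reaction 2 to be $\X+\Y\to2\Y$. Let reaction 1 produce $\X$. It is $\X\to2\X$, or $\X+\U\to2\X$ for a third species $\U$. Let reaction 4 consume $\Y$. Then $a_{\Y4}=1$, and $a_{\X4}=0$ since the reactant complexes are distinct.

Call a nontrivial species other than $\X,\Y,\U$ \emph{outer}. An outer species $l$ does not occur in reactions 1 and 2, so $d_l=t(e_3-e_4)$ for some $t\neq0$. A nonzero minor thus involves at most one outer species. It follows that a positive pair disjoint from $\{\X,\Y\}$ has the form $\{\U,l\}$. If no pair is damped, then no triple containing a positive pair is negative, so a negative triple has the form $\{\X,\U,l\}$ or $\{\Y,\U,l\}$.

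By Lemma~\ref{lemfaces}, we may therefore assume that $\U$ is present, and need only show for each outer $l$:
\begin{enumerate}
\item[(I)] if $m_{\U l}>0$, then $F_{\{\U,l\}}$ and $F_{\{\X,\Y\}}$ lie in the same component of $\Sigma$;
\item[(II)] if no pair is damped, then $m_{\X\U l}\geq0$ and $m_{\Y\U l}\geq0$.
\end{enumerate}
Since $\tilde d_\X=(-u_1,u_2,*)$, $\tilde d_\Y=(0,-u_2,*)$, $\tilde d_\U=(u_1,0,*)$ and $\tilde d_l=(0,0,t)$, equation \eqref{eqtriple} gives
\begin{equation}\label{eqouter}
m_{\X\U l}=u_1u_2t\det(\tilde a_\U,\tilde a_\X,\tilde a_l),\qquad
m_{\Y\U l}=u_1u_2t\det(\tilde a_\Y,\tilde a_\U,\tilde a_l).
\end{equation}
Here $\tilde a_\X=(1,1,a_{\X3})$, $\tilde a_\Y=(-1,0,a_{\Y3}-1)$ and $\tilde a_l=(-a_{l4},-a_{l4},a_{l3}-a_{l4})$.

{\bf Case 1: $a_{\U4}=1$.} Then $a_{l4}=0$, so $t>0$, and $\tilde a_\U=(0,-1,*)$. Both determinants in \eqref{eqouter} equal $a_{l3}$, proving (II). The second entries of $\tilde d_\U$ and $\tilde d_l$ vanish, while $\tilde a_\U$ and $\tilde a_l$ are linearly dependent once their second entries are deleted. So $m_{\U l}=0$, and (I) is vacuous.

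{\bf Case 2: $a_{\U4}=0$, $a_{\X3}=0$.} Then $m_{\X\U}=u_1^2>0$, and (I) follows from Lemma~\ref{lemfaces}(ii). If no pair is damped, then $m_{\X\U l}\geq0$ and $\U$ is a Lotka species. It must be produced by reaction 3. As this reaction also changes $l$, it is $\U+l\to2\U$. Hence $a_\Y+a_\U=\one$ and $m_{\Y\U l}=0$.

{\bf Case 3: $a_{\U4}=0$, $a_{\X3}=1$.} Distinctness of the reactant complexes gives $a_{\Y3}=a_{\U3}=0$. So $a_\U=e_1$, and
\[
m_\U=u_1,\qquad m_{\Y\U}=0,\qquad m_{\X\U}=-u_1d_{\U4}\geq0,\qquad m_{\U l}=u_1m_l .
\]
On the segment $z_\X=z_\Y=s$, $z_l=1-s$, $z_\U=M$, where $0\leq s\leq1$,
\[
c_2\geq m_{\X\Y}s^2+(1-s)\big(Mm_{\U l}+s(m_{\X l}+m_{\Y l})\big).
\]
This is positive if $m_{\U l}>0$ and $M$ is large. At $s=1$ we may decrease $z_\U$ to zero within $\Sigma$, proving (I).

If no pair is damped, then $m_{\X\U}=m_{\U l}=0$. Thus $\U$ is produced by reaction 3, and $l$ is a Lotka species. The reaction with product complex $2l$ must then be reaction 4, so $t>0$. The determinants in \eqref{eqouter} equal $a_{l3}$ and $a_{l4}$, proving (II).
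\end{proof}

\begin{lemma}\label{lemdamped}
If $\cR$ has a damped pair, then $H>0$ somewhere on every component of $\Sigma$. If it has none, then it does not admit Hopf bifurcation.
\end{lemma}

\begin{proof}
Suppose there is a damped pair. Either all positive pairs are damped, or $\Sigma$ is connected by Lemma~\ref{lemlotka}. So every component contains the face of a damped pair $\{i,k\}$. If $m_i+m_k>0$, then $H=c_1c_2>0$ on that face. Otherwise, for a suitable $l$ and small $z_l$,
\[
H=(m_lm_{ik}-m_{ikl})z_iz_kz_l+O(z_l^2)>0\quad\text{on }F_{\{i,k,l\}}.
\]

Now suppose there is no damped pair. Without a positive pair, $\Sigma$ is empty. With one, Lemma~\ref{lemlotka} excludes negative triples. The coefficients of $H$ are the numbers
\[
m_im_{ik}\qquad\text{and}\qquad m_im_{kl}+m_km_{il}+m_lm_{ik}-m_{ikl}.
\]
Those of the first kind are nonpositive. One of the second kind is nonpositive if none of its three products is positive. If, say, $m_lm_{ik}>0$, then $m_i=m_k=0$, and the coefficient is $m_lm_{ik}-m_{ikl}\leq0$. Thus $H\leq0$ on $\R^n_+$.
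\end{proof}

\subsection{The criterion}

Consider the following conditions.
\begin{enumerate}[leftmargin=*,align=left]
\item[(D)] There is a damped pair.
\item[(C)] There are a Cain triple $S$ and a positive pair $T$ such that either $T$ meets $S$, or $S\cup T$ contains no negative pair.
\item[(Z)] There is $z\in\R^n_+$ with $c_2(z)=0<c_3(z)$.
\end{enumerate}

\begin{thm}\label{thmmain}
A dynamically nontrivial, bimolecular $(n,4,3)$ network admits Hopf bifurcation if and only if it satisfies {\rm(D)} and at least one of {\rm(C)} and {\rm(Z)}.
\end{thm}

\begin{proof}
Without a positive triple both sides fail, so our standing assumption is harmless.

{\bf Sufficiency.} By Lemmas~\ref{lemsign} and~\ref{lemdamped}, it is enough to find a point of $\Sigma$ with $H<0$.

Suppose (Z) holds at $z$. Then $H<0$ near $z$. The polynomial $c_2$ is nonzero by (D), and is harmonic, being affine in each variable. By the maximum principle, it takes positive values arbitrarily near $z$.

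Suppose (C) holds. If $S$ contains a positive pair, then $F_S\subseteq\Sigma$ and Lemma~\ref{lemcain} applies. Otherwise $c_2=0$ and $H<0$ throughout $F_S$. If $T=\{i,l\}$ with $i\in S$, choose $z\in F_S$ with $z_i$ so large that $\sum_{k\in S}m_{kl}z_k>0$, and then increase $z_l$ slightly. If $T$ is disjoint from $S$, take any $z\in F_S$ and slightly increase both coordinates in $T$. Either way we enter $\Sigma$ with $H<0$.

{\bf Necessity.} Condition (D) holds by Lemma~\ref{lemdamped}. Suppose that (Z) fails, and let $\Omega_0$ be a component of $\Omega$ containing a Hopf point. Then $c_2>0$ on the connected set $\Omega_0\cap\R^n_+$, and so $c_2\geq0$ on $\Omega_0$.

Apply Lemma~\ref{lemLP} to a point of $\Omega_0$ with $H<0$. Alternative (b) is impossible. So there are a triple $S$ with $F_S\subseteq\Omega_0$ and a point $y\in F_S$ with $H(y)<0$. As $c_2\geq0$ on $F_S$, the triple contains no negative pair. It is a Cain triple by Lemma~\ref{lemcain}.

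If (C) failed, every positive pair would be disjoint from $S$, and could be written $\{k,l\}$ with $m_{il}<0$ for some $i\in S$. Near $y$, the ratio of $m_{kl}z_kz_l$ to $|m_{il}|z_iz_l$ is arbitrarily small. Hence $c_2\leq0$ at all positive points near $y$. These points lie in $\Omega_0$, a contradiction.
\end{proof}

Conditions (D) and (C) are inequalities between minors. In the following cases, so is (Z). For $n=4$, put $x_i=1/z_i$ and define the linear and quadratic forms
\[
\ell(x)=c_3\,x_1x_2x_3x_4,\qquad x^{\mathrm t}Mx=c_2\,x_1x_2x_3x_4,\qquad M=M^{\mathrm t}.
\]
Let $\ell_i$ be the coefficients of $\ell$. The cone $K=\{x\geq0:\ell(x)\geq0\}$ is generated by the $e_i$ with $\ell_i\geq0$ and the $\ell_ie_k-\ell_ke_i$ with $\ell_i>0>\ell_k$. Let $R$ have these (at most six) vectors as columns, and set $G=R^{\mathrm t}MR$.

\begin{thm}\label{thmexplicit}
Let $\cR$ be a dynamically nontrivial, bimolecular $(n,4,3)$ network with a positive triple and a damped pair. (Both are necessary for Hopf bifurcation.)
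\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If no pair is negative, then $\cR$ admits Hopf bifurcation if and only if it has a Cain triple.
\item If no triple is negative, then $\cR$ admits Hopf bifurcation if and only if it has a Cain triple or a negative pair. This applies whenever all positive equilibria are nondegenerate, and in particular when $n=3$.
\item If $n=4$, then $\cR$ admits Hopf bifurcation if and only if either it has a Cain triple, or $G$ has both a principal submatrix with entrywise nonpositive inverse and one with entrywise nonnegative inverse.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Here $c_2>0$ on $\R^n_+$, so (Z) fails, and any positive pair serves as $T$ in (C).

(b) Here $c_3>0$ on $\R^n_+$. If there is a negative pair, then $c_2$ changes sign and (Z) holds. Otherwise use (a). Finally, triples of both signs would force $c_3$ to vanish somewhere on $\R^n_+$, giving a degenerate equilibrium.

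(c) Every pair meets every triple, so (C) just asks for a Cain triple. The cone $K$ is the closure of the convex open set $\{x\in\R^4_+:\ell(x)>0\}$. As $c_2$ changes sign at each of its positive zeros, (Z) holds if and only if $x^{\mathrm t}Mx$ takes both signs on $K$. This says that neither $G$ nor $-G$ is copositive.
\end{proof}

\section{Five species suffice}

\begin{thm}\label{thmfive}
A four-reaction bimolecular network admits Hopf bifurcation if and only if one of its subnetworks on at most five species does.
\end{thm}

As everywhere, the statement concerns dynamically nontrivial networks, so that adding species does not raise the rank to four.

\begin{proof}
If a subnetwork admits Hopf bifurcation, then so does $\cR$, by Lemma~\ref{lemsign}. For the converse, suppose that $n\geq6$ and that $\cR$ admits Hopf bifurcation while no proper subnetwork does. In particular, no species is trivial. We derive a contradiction.

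{\bf The reactant complexes.} By Lemma~\ref{lemLP}, $H<0$ at a point of $\Omega$ with support $I$, where $|I|\leq5$. By Lemma~\ref{lemfaces}(i), this point is joined to the face of a positive triple $S\subseteq I$, within $\Omega$ and without enlarging its support. Since $\cR_I$ does not admit Hopf bifurcation, $H\leq0$ on $F_S$. Passing to the faces of pairs gives
\begin{equation}\label{eqrigid}
m_{ik}\leq0\quad\text{whenever } i,k\in S \text{ and } m_i>0 .
\end{equation}
By Lemma~\ref{lemspecies}(ii), $S$ contains at most one simple species. It therefore contains two species $\X,\Y$, each occurring in at least two reactant complexes. These complexes have only eight places, so $n=6$, the species $\X$ and $\Y$ fill two places each, and the others fill one each. Also $a_\X+a_\Y\neq\one$, since $m_S\neq0$. Thus the reactant complexes are, in order,
\[
\X+\Y,\qquad \X+\U,\qquad \Y+\V,\qquad \W+\W' .
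\]

Suppose that two of reactions 1--3 had product complexes in $\{2\X,2\Y\}$. Then the remaining one would be the only reaction producing $\W$ or $\W'$. We would have $a_\W=a_{\W'}$ and $d_\W=d_{\W'}$, and could delete $\W'$ without changing the set of operators $L(z)$. Hence
\begin{equation}\label{eqone}
\text{at most one of reactions 1--3 has product complex $2\X$ or $2\Y$.}
\end{equation}
In particular, $\X$ and $\Y$ are not both Lotka species. By \eqref{eqrigid}, $S$ contains no positive pair, and so $H\leq-c_3<0$ on $F_S$. By symmetry, the third member of $S$ is $\U$ or $\W$.

{\bf Case 1: $S=\{\X,\Y,\U\}$.} Eliminate $\U$, so that $d_i'=d_i-d_{i2}(e_2-\pi)$. By \eqref{eqrigid},
\[
0\geq d_\Y'\cdot a_\Y=-d'_{\Y4}=-d_{\Y4}-d_{\Y2}\pi_4 .
\]
Both terms on the right are nonnegative, so both vanish. Thus $d_\Y'=\beta(e_1-e_3)$, where $\beta=d_{\Y1}+d_{\Y2}\pi_1$. The inequalities $m_{\X\U}\leq0$ and $m_S>0$ now read
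\[
d'_{\X1}=d_{\X1}+d_{\X2}\pi_1\leq0,\qquad \beta\,d'_{\X4}>0 .
\]

Suppose $\beta<0$. Then $d_{\X3}+d_{\X2}\pi_3=d'_{\X3}=-d'_{\X1}-d'_{\X4}>0$, so $d_{\X2}>0$. If $\pi_1>0$, then $d_{\X1}<0$, and the product complex of reaction 1 contains $2\X+\U$. If $\pi_1=0$, then $d_{\X1}\leq0$ and $d_{\Y1}<0$, and it contains $\X+2\Y$. Both contradict bimolecularity.

Suppose $\beta>0$. Then $d_{\X4}+d_{\X2}\pi_4>0$, so $d_{\X2}>0$ and $\pi_4>0$. Hence $d_{\Y2}=0$ and $d_{\Y3}=-\beta<0$, so reaction 3 has product complex $2\Y$. It follows that $d_{\X3}=\pi_3=0$, and therefore $d_{\X1}\leq d'_{\X1}=-d'_{\X4}<0$. So reaction 1 has product complex $2\X$, contradicting \eqref{eqone}.

{\bf Case 2: $S=\{\X,\Y,\W\}$.} Eliminate $\W$, so that now $d_i'=d_i-d_{i4}(e_4-\pi)$. As before, $0\geq d'_\X\cdot a_\X=-d_{\X3}-d_{\X4}\pi_3$ forces $d_{\X3}=0$ and $d_\X'=\alpha(e_1-e_2)$ for some $\alpha$. Likewise $d_\Y'=\beta(e_1-e_3)$. Since $m_S=-m_\W\alpha\beta$, we may assume by symmetry that $\alpha>0>\beta$. Then
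\[
m_{\X\U\W}=-m_\W\,\alpha\,d'_{\U3}\geq0,\qquad m_{\Y\U\W}=0 .
\]

Suppose $m_{\U\W}>0$. In the subnetwork on $\X,\Y,\U,\W$, take $z_\W=1$, $z_\U=\delta$ and $z_\X=z_\Y=\varepsilon$. For small $\delta>0$ we have $c_3\geq\varepsilon^2(m_S+\delta m_{\X\Y\U})>0$. Fixing such a $\delta$, we also have $H>0$ for small $\varepsilon$, since $H>0$ on $F_{\{\U,\W\}}$. But $H<0$ on $F_S$. By Lemmas~\ref{lemfaces}(iii) and~\ref{lemsign}, this subnetwork admits Hopf bifurcation, a contradiction.

So $m_{\U\W}=0$. By Lemma~\ref{lemspecies}(ii), only reaction 2 produces $\W$, and only reaction 4 produces $\U$. From $u_4=b_{\W2}u_2$ and $u_2=b_{\U4}u_4$ we get $u_2=u_4$. As $\pi=e_2$, we have $d_{\Y1}=\beta<0$, so reaction 1 is $\X+\Y\to2\Y$. The equation $d_\X\cdot\one=0$ becomes $u_1+u_2=(b_{\X2}+b_{\X4})u_2$, whence $b_{\X2}+b_{\X4}\geq2$. The product complexes of reactions 1, 2 and 4 are thus filled by $\X,\Y,\U,\W$. No reaction produces $\V$, which is the final contradiction.
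\end{proof}

\section{Two worked examples}\label{secexamples}

We exhibit networks on four and five species with nondegenerate Hopf bifurcations, and with no Hopf bifurcation in any proper subnetwork. In both, $u=\one$, and we take $\mu=1$.

For a quadratic system $\dot\xi=J\xi+\frac12B(\xi,\xi)$, with $B$ symmetric and bilinear, let $Jq=\mathrm i\omega q$ and $pJ=\mathrm i\omega p$. Here $\omega>0$ and $p$ is a row vector. Put
\[
h_1=-J^{-1}B(q,\bar q),\qquad h_2=(2\mathrm i\omega I-J)^{-1}B(q,q),
\]
\[
g=2\,pB(q,h_1)+pB(\bar q,h_2).
\]
The first Lyapunov coefficient has the sign of $\operatorname{Re}(g/pq)$ \cite[Section 5.4]{Kuznetsov}.

\subsection{Four species}

Consider
\begin{equation}\label{eqfour}
\X+\U\to2\X,\qquad \X+\W\to\V,\qquad \V\to\W,\qquad \mathsf 0\to\U .
\end{equation}
This is a mass action version of a classical mechanism, autocatalysis with saturable removal (see, e.g., \cite{MNS}). We find
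\[
c_1=z_\U+z_\W+z_\V,\quad c_2=z_\X(z_\U-z_\W)+z_\U(z_\W+z_\V),\quad c_3=z_\X z_\U z_\V .
\]
The pair $\{\X,\U\}$ is damped and $\{\X,\W\}$ is negative, so Theorem~\ref{thmexplicit}(b) gives Hopf bifurcation. The only positive triple is $\{\X,\U,\V\}$, and on its face $H=z_\U(z_\U z_\X+z_\U z_\V+z_\V^2)>0$. So no proper subnetwork admits Hopf bifurcation.

At $(z_\X,z_\U,z_\W,z_\V)=(\frac{20}{3},1,1,3)$ we have $(c_1,c_2,c_3)=(5,4,20)$ and $\partial H/\partial z_\X=-3$. The concentration of $\X$ can vary alone within a stoichiometric class, so this Hopf point is unfolded by the rate constants. On its class, the relative deviations of $\U,\X,\W$ from equilibrium satisfy
\[
\dot\xi_1=-\xi_1-\xi_2-\xi_1\xi_2,\quad
\dot\xi_2=\tfrac{20}{3}(1+\xi_2)(\xi_1-\xi_3),\quad
\dot\xi_3=-\xi_2-4\xi_3-\xi_2\xi_3 .
\]
Here $\omega=2$, and
\begin{gather*}
q=(-2+4\mathrm i,\,10,\,-2+\mathrm i)^{\mathrm t},\quad p=(4-8\mathrm i,\,3,\,-4+2\mathrm i),\quad pq=60+24\mathrm i,\\
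h_1=(0,40,0)^{\mathrm t},\quad h_2=\tfrac{20}{123}(-176+67\mathrm i,\,690+145\mathrm i,\,-89+22\mathrm i)^{\mathrm t},\\
pB(q,h_1)=-1200+1440\mathrm i,\quad pB(\bar q,h_2)=\tfrac1{41}(70400-281000\mathrm i).
\end{gather*}
Thus $g=-\frac1{41}(28000+162920\mathrm i)$ and $\operatorname{Re}(g/pq)<0$. The bifurcation is supercritical.

\subsection{Five species}

Consider the mass-conserving network
\begin{equation}\label{eqfive}
\X+\U\to2\X,\qquad \X+\W\to\U+\Y,\qquad \Y+\Z\to2\Z,\qquad \Z\to\W .
\end{equation}
With $E=z_\W(z_\U-z_\X)$, we have
\begin{gather*}
c_1=z_\U+z_\W+z_\Y,\quad c_2=E+z_\Y(z_\Z+z_\U+z_\W),\quad c_3=z_\Y(E+z_\U z_\Z),\\
H=(z_\U+z_\W)E+z_\Y\big(z_\Z(z_\W+z_\Y)+(z_\U+z_\W)c_1\big).
\end{gather*}
Suppose that $z\geq0$ satisfies $H=0<c_3$. From $c_3>0$ we get $z_\Y,z_\U>0$. Then $H=0$ forces $E<0$, so $z_\X,z_\W>0$. Finally, $c_3>0$ forces $z_\Z>0$. So no proper subnetwork admits Hopf bifurcation.

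At $(z_\X,z_\U,z_\W,z_\Y,z_\Z)=(10,3,1,1,4)$ we have $(c_1,c_2,c_3)=(5,1,5)$, $\partial H/\partial z_\X=-4$ and $\partial H/\partial z_\U=6$. Moving the equilibrium along the first reaction vector thus changes $H$ with nonzero speed, so this Hopf point is unfolded by the rate constants. On its class, the relative deviations of $\X,\W,\Z$ satisfy
\begin{gather*}
\dot\xi_1=-(1+\xi_1)(3\xi_1+10\xi_2),\qquad
\dot\xi_2=\xi_3-\xi_1-\xi_2-\xi_1\xi_2,\\
\dot\xi_3=-(1+\xi_3)(4\xi_2+\xi_3).
\end{gather*}
Here $\omega=1$, and
\begin{gather*}
q=(-3+\mathrm i,\,1,\,-2+2\mathrm i)^{\mathrm t},\quad p=(-3+\mathrm i,\,10,\,5-5\mathrm i),\quad pq=18+14\mathrm i,\\
h_1=\tfrac15(-60,18,-72)^{\mathrm t},\quad h_2=\tfrac1{29}(544-148\mathrm i,\,-158-18\mathrm i,\,248-424\mathrm i)^{\mathrm t},\\
pB(q,h_1)=444-132\mathrm i,\quad pB(\bar q,h_2)=-\tfrac1{29}(11200+4800\mathrm i).
\end{gather*}
Thus $g=\frac1{29}(14552-12456\mathrm i)$ and $\operatorname{Re}(g/pq)=\frac{10944}{1885}>0$. The bifurcation is subcritical. In particular, the number five in Theorem~\ref{thmfive} cannot be lowered.

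\section{The largest networks admitting Hopf bifurcation}\label{seclargest}

We use one consequence of the classification in \cite[Section 5]{BB}: a bimolecular $(3,4,3)$ network admitting Hopf bifurcation has at least two reactant complexes of molecularity two. We also use the following case of the main theorem of \cite{BBHinherit}: a supercritical Hopf bifurcation unfolded by the rate constants persists when species are added to the reactions without changing the rank.

\begin{thm}\label{thmseven}
A four-reaction bimolecular network on $n$ species admitting Hopf bifurcation exists if and only if $3\leq n\leq7$. For each such $n$ the bifurcation can be supercritical. Up to isomorphism, the only example with seven species, none of them trivial, is
\begin{equation}\label{eqseven}
\begin{gathered}
\X+\U\to2\X,\qquad \X+\W\to\V+\A',\\
\V+\V'\to\W+\A,\qquad \A+\A'\to\U+\V' .
\end{gathered}
\end{equation}
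\end{thm}

\begin{proof}
Network \eqref{eqseven} has rank three, and deleting $\V',\A,\A'$ gives \eqref{eqfour}. Inheritance thus provides supercritical examples for $4\leq n\leq7$, while \cite{BB} covers $n=3$.

Now let $\cR$ admit Hopf bifurcation. Its rank is three, so $n\geq3$. Every species is a reactant, as $d_i\cdot\one=0$. If no species occurred in two reactant complexes, then $\sum z_ia_id_i^{\mathrm t}$ would have zero row sums and nonpositive off-diagonal entries. Gershgorin's theorem would then exclude nonzero imaginary eigenvalues. Hence some species fills at least two of the eight places, and $n\leq7$.

Suppose that $n=7$ and no species is trivial. The reactant complexes are $\X+\U$, $\X+\W$, $\V+\V'$, $\A+\A'$. Every positive triple contains two simple species, and hence a damped pair. Its subnetwork has at most one reactant complex of molecularity two, since $m_{\X\U\W}=0$. By \cite{BB} and Theorem~\ref{thmexplicit}, it is not a Cain triple. So (D) and (Z) hold, and there is a negative pair, necessarily of the form $\{\X,l\}$.

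Eliminate $l$. If $l$ is consumed by reaction 3, then $d'_\X\cdot a_\X=-d_{\X4}-d_{\X3}\pi_4\geq0$, and similarly for reaction 4. So we may take $l=\W$, and then $d_{\X1}+d_{\X2}\pi_1<0$. Thus reaction 1 or reaction 2 produces $\X$. Relabel so that reaction 1 is $\X+\U\to2\X$.

The other six species must fill the remaining six places in the product complexes, once each. Hence we may take $u=\one$, and assume that reaction 3 produces $\W$. A simple species cannot be a product of the reaction consuming it. If reaction 4 produces $\U$, this forces \eqref{eqseven}, up to relabelling.

Otherwise reaction 4 has product complex $\V+\V'$. Put $r=z_\V+z_{\V'}$ and $\sigma=r+z_\A+z_{\A'}$. Let $t$ be the sum of the $z_l$ over those $l\in\{\A,\A'\}$ produced by reaction 2. Let $k=z_\X z_\W$ or $k=z_\X(z_\W-z_\U)$, according as reaction 2 or reaction 3 produces $\U$. Computing the minors gives
\[
c_2=z_\U(\sigma+z_\W)+z_\W\sigma+rt-k,\qquad c_3=z_\U(z_\W\sigma+rt)-k\sigma .
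\]
Hence $\sigma c_2-c_3=z_\U(\sigma^2-rt)+\sigma(z_\W\sigma+rt)>0$ on $\R^7_+$, contradicting (Z).
\end{proof}

\section{Discussion and conclusions}

Theorems~\ref{thmmain} and~\ref{thmfive} characterise Hopf bifurcation in all bimolecular networks with the fewest reactions that allow it. The examples show why three species do not suffice. In \eqref{eqfour}, the negative pair responsible for instability belongs to no positive triple. In \eqref{eqfive}, three further species are needed before a negative pair can give rise to Hopf bifurcation.

\begin{remark}[Products of higher molecularity]
The criterion in Theorem~\ref{thmexplicit}(b) needs only $m_i\geq0$. Indeed, if $c_3>0$ on $\R^n_+$, then Hopf bifurcation is equivalent to $H$ taking both signs there. The proof of Lemma~\ref{lemdamped} shows, without using Lemma~\ref{lemlotka}, that $H>0$ somewhere if and only if (D) holds. Lemmas~\ref{lemLP} and~\ref{lemcain} show that $H<0$ somewhere if and only if there is a negative pair or a Cain triple. By \eqref{eqdiag}, the criterion therefore allows arbitrary product complexes, provided reactant complexes are bimolecular and no reaction with reactant complex $2\X$ produces $\X$.
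\end{remark}

Two questions remain. First, we have characterised the minimal networks but have not listed them. For five-species networks with both a negative pair and a negative triple, (Z) remains a polynomial feasibility problem, which we have not reduced to inequalities between minors. Theorem~\ref{thmfive} shows that an enumeration can stop at five species. Second, we have not determined which networks admit only degenerate Hopf bifurcations. For three species there is exactly one, up to equivalence \cite{BB}, and it would be interesting to know whether any minimal network on four or five species behaves in the same way.

\begin{thebibliography}{99}

\bibitem{BH} B.~Boros and J.~Hofbauer. Limit cycles in mass-conserving deficiency-one mass-action systems. \emph{Electron. J. Qual. Theory Differ. Equ.}, 2022(42):1--18, 2022.

\bibitem{Wilhelm} T.~Wilhelm. The smallest chemical reaction system with bistability. \emph{BMC Syst. Biol.}, 3:90, 2009.

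\bibitem{BB} M.~Banaji and B.~Boros. The smallest bimolecular mass action reaction networks admitting Andronov--Hopf bifurcation. \emph{Nonlinearity}, 36, 2023. arXiv:2207.04971.

\bibitem{BBHvertical} M.~Banaji, B.~Boros, and J.~Hofbauer. The smallest bimolecular mass-action system with a vertical Andronov--Hopf bifurcation. \emph{Appl. Math. Lett.}, 143, 2023. arXiv:2210.06119.

\bibitem{BBHthree} M.~Banaji, B.~Boros, and J.~Hofbauer. Oscillations in three-reaction quadratic mass-action systems. \emph{Stud. Appl. Math.}, 152, 2024. arXiv:2304.02303.

\bibitem{BBHplanar} M.~Banaji, B.~Boros, and J.~Hofbauer. Bifurcations in planar, quadratic mass-action networks with few reactions and low molecularity. \emph{Nonlinear Dyn.}, 112:21425--21448, 2024.

\bibitem{WX} K.~Wang and B.~Xia. Classification of minimal zero-one reaction networks admitting nondegenerate Hopf bifurcations. arXiv:2612.45461.

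\bibitem{BBHinherit} M.~Banaji, B.~Boros, and J.~Hofbauer. The inheritance of local bifurcations in mass action networks. \emph{J. Nonlinear Sci.}, 35:72, 2025.

\bibitem{Clarke} B.~L. Clarke. Stability of complex reaction networks. \emph{Adv. Chem. Phys.}, 43:1--215, 1980.

\bibitem{Cain} B.~E. Cain. Real, $3\times3$, $D$-stable matrices. \emph{J. Res. Nat. Bur. Standards}, 80B:75--77, 1976.

\bibitem{BMR} B.~Boros, S.~M\"uller, and G.~Regensburger. Complex-balanced equilibria of generalized mass-action systems: necessary conditions for linear stability. arXiv:1906.12214.

\bibitem{Vassena} N.~Vassena. Mass action systems: two criteria for Hopf bifurcation without Hurwitz. arXiv:2402.18188.

\bibitem{CHL} R.~W. Cottle, G.~J. Habetler, and C.~E. Lemke. On classes of copositive matrices. \emph{Linear Algebra Appl.}, 3:295--310, 1970.

\bibitem{Kuznetsov} Y.~A. Kuznetsov. \emph{Elements of Applied Bifurcation Theory}. Springer, third edition, 2004.

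\bibitem{MNS} J.~H. Merkin, D.~J. Needham, and S.~K. Scott. A simple model for sustained oscillations in isothermal branched-chain or autocatalytic reactions in a well stirred open system. I. \emph{Proc. R. Soc. Lond. A}, 398:81--100, 1985.

\end{thebibliography}

\end{document}
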